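\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{PP}}
\newcommand{\SR}{\mathcal{SR}}
\newcommand{\page}{\mathcal{E}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Integral cohomology of toric orbifolds]
{A Short Proof of the Bahri--Sarkar--Song Theorems on Toric Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahri, Sarkar and Song found a gcd condition under which the integral
cohomology of a toric orbifold has no torsion and no odd part, and they
presented the cohomology ring as a quotient of a weighted Stanley--Reisner
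ring. We derive both results from one piece of linear algebra. After
localizing at a prime, a dual basis splits the cochain complex at a free
vertex into a tensor product of two-term complexes. The proof needs no
orbifold charts, lens spaces, transfer maps or Chang--Skjelbred lemma.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Call a space \emph{even} if its integral cohomology is torsion-free and
vanishes in odd degrees. Toric manifolds are even \cite{DJ}, and so are
weighted projective spaces \cite{Ka}, but toric orbifolds in general are not.
Bahri, Sarkar and Song \cite{BSS} gave a combinatorial criterion for evenness
and computed the cohomology ring when it holds. The purpose of this paper is
to prove their results more simply.

Sections \ref{sec_ret} and \ref{sec_orb} recall the setting. A toric orbifold
$X(Q,\lambda)$ is built over a simple polytope $Q$. A \emph{retraction
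sequence} dismantles $Q$ by deleting one \emph{free vertex} at a time, and
$\lambda$ attaches a finite group $G_B(v)$ to each free vertex $v$ of each
intermediate complex $B$. The polytope is \emph{admissible} if the deletions
can never get stuck. In Section \ref{sec_even} we prove the criterion.

\begin{theorem}[{\cite[Theorem 1.1]{BSS}}]\label{thm_even}
Let $X=X(Q,\lambda)$ be a toric orbifold over an admissible simple polytope.
Suppose that
\[
\gcd\big\{\,|G_B(v)| : v \text{ is a free vertex of } B\,\big\}=1
\]
for every term $B$ of a retraction sequence with $\dim B>1$. Then $X$ is even.
\end{theorem}

Admissibility is a tacit assumption in \cite{BSS}. Its authors, with Notbohm,
point this out in \cite[\S4.1]{BNSS}, and Theorem \ref{thm_even} is their
corrected statement \cite[Theorem 4.3]{BNSS}. Section \ref{sec_ring} treats
the ring structure.

\begin{theorem}[{\cite[Theorem 1.2]{BSS}}]\label{thm_ring}
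Let $\Sigma$ be the normal fan of a simple lattice polytope $Q$, and let
$\lambda$ assign to each facet its primitive normal vector. If $(Q,\lambda)$
is as in Theorem \ref{thm_even}, then the toric variety $X_\Sigma$ is even and
\[
H^*(X_\Sigma)\cong w\SR[\Sigma]/\mathcal{J}
\]
as graded rings. Here $w\SR[\Sigma]$ is the weighted Stanley--Reisner ring and
$\mathcal{J}$ is its ideal of linear relations.
\end{theorem}

We prove both theorems for arbitrary simple polytopes under the following
weaker hypothesis, which is due to \cite[\S4.1]{BNSS}.
\begin{itemize}
\item[$(*)$] For each prime $p$ there is a retraction sequence in which $p$
divides none of the orders $|G_B(v)|$ at the deleted vertices.
\end{itemize}
Admissibility and the gcd condition serve only to imply $(*)$. For
completeness, Subsection \ref{subsec_general} also reproves
\cite[Theorem 5.4]{BSS}, which gives the ring assuming only $H^{odd}(X)=0$.
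That subsection is not used for the two theorems above.

The shortest earlier proof of Theorem \ref{thm_even} known to us is in
\cite{BNSS}. Like the original, it is geometric. Following \cite{PS}, one
identifies pieces of $X$ with quotients of discs by finite groups, attaches
them along orbifold lens spaces, and controls the homology of those spaces by
the transfer. The ring is then obtained by a separate method, from
\cite[Proposition 2.2]{BFR}, which rests on the integral exact sequence of
Franz and Puppe \cite{FP}. The generalizations in \cite{Fr,DKS} rest on that
sequence too.

We replace all of this by one observation. If $p\nmid|G_B(v)|$, then the
vectors defining $G_B(v)$ form a basis over $\Z_{(p)}$, so they have a dual
basis $y_1,\dots,y_d$. The faces deleted with $v$ then contribute the complexes
\[
\bigotimes_{i=1}^d\big(\Z_{(p)}\hookrightarrow\Lambda[y_i]\big)
\qquad\text{and}\qquad
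\bigotimes_{i=1}^d\big(\Z_{(p)}[y_i]\twoheadrightarrow\Z_{(p)}\big)
\]
to ordinary and equivariant cohomology respectively, the second up to extra
polynomial variables. The first gives Theorem \ref{thm_even} and the second
gives Theorem \ref{thm_ring}. The only topological tools are the spectral
sequence of a finite filtration and, for the ring, the Leray--Hirsch theorem.

The ingredients have a history. Working one prime at a time comes from
\cite{BNSS}. The complex of exterior algebras below is Ishida's, see
\cite{Oda}, and the spectral sequence was applied to toric varieties by
Fischli \cite{Fis} and Jordan \cite{Jor}. Kim and Venkatesh \cite{KV} filter
Ishida's complex by a shelling in characteristic zero. The complex of
polynomial rings appears, over a field, in \cite{BBFK,Sch}. Computing
equivariant cohomology one fixed point at a time is the method of \cite{HHH},
and it is combined with retraction sequences in \cite{SS}. Our contribution is
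to compute these two complexes $p$-locally at a free vertex, and to notice that
this suffices for both theorems.

\section{Retractions of simple polytopes}\label{sec_ret}

Let $Q$ be a simple $n$-polytope with facets $F_1,\dots,F_m$. Faces are
nonempty and include $Q$ itself. A \emph{subcomplex} $B$ is a set of faces
closed under passing to subfaces, and we identify it with its union. For a
vertex $v$, let $B-v$ consist of the faces of $B$ that do not contain $v$.

\begin{definition}[\cite{BSS,BNSS}]
A vertex $v$ of $B$ is \emph{free} if it lies in exactly one maximal face $E$
of $B$, and $\dim E\geq1$. A \emph{retraction sequence} is a chain
$Q=B_1\supset\dots\supset B_\ell$ in which $B_\ell$ is a point and
$B_{k+1}=B_k-v_k$ for a free vertex $v_k$ of $B_k$. The polytope is
\emph{admissible} if every subcomplex reached from $Q$ by successively deleting
free vertices is a point or has a free vertex.
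\end{definition}

We use the following notation at any free vertex $v$. Let $E$ be its maximal
face and $d=\dim E$. Since $E$ is simple, $v$ lies on exactly $d$ facets of
$E$. After renumbering, these are $E\cap F_1,\dots,E\cap F_d$. The faces of $B$
that are not in $B-v$ are
\begin{equation}\label{eq_faces}
E_I=E\cap\bigcap_{i\in[d]\setminus I}F_i,
\qquad I\subseteq[d]=\{1,\dots,d\},
\end{equation}
and $\dim E_I=|I|$. In affine coordinates near $v$ they are the faces of the
product $[0,\infty)^d$. With suitable orientations, their incidence numbers are
therefore the signs of a tensor product of $d$ two-term complexes:
\begin{equation}\label{eq_signs}
[E_{I\cup\{i\}}:E_I]=(-1)^{\#\{j\in I\,:\,j<i\}}\qquad(i\notin I).
\end{equation}

\section{Toric orbifolds and their orbit filtration}\label{sec_orb}

\subsection{Toric orbifolds}
Assign to each facet $F_i$ a vector $\lambda_i\in\Z^n$, so that the $n$ vectors
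at every vertex are linearly independent. Let $T=\R^n/\Z^n$. For a face $F$,
let $T_F$ be the subtorus whose Lie algebra is spanned by the $\lambda_i$ with
$F\subseteq F_i$. The \emph{toric orbifold} is the $T$-space
\[
X=X(Q,\lambda)=(T\times Q)/\!\sim,
\]
where $(t,x)\sim(s,x)$ if $x$ is interior to $F$ and $t-s\in T_F$. We write
$X_B$ for the part of $X$ over a subcomplex $B$. In the situation of Theorem
\ref{thm_ring}, $X_\Sigma$ is $T$-equivariantly homeomorphic to $X(Q,\lambda)$
by a theorem of Jurkiewicz, see \cite[(1.1)]{Fr}.

Let $M=\Hom(\Z^n,\Z)$, with standard basis $u_1,\dots,u_n$, and let
$S=H^*(BT)=\Z[u_1,\dots,u_n]$. The character lattice of the torus $T/T_F$ is
\[
M_F=\{\,u\in M:\langle u,\lambda_i\rangle=0
\text{ whenever }F\subseteq F_i\,\},
\]
a direct summand of $M$ of rank $\dim F$. Thus
\begin{equation}\label{eq_orbits}
H^*(T/T_F)=\Lambda M_F,
\qquad
H_T^*(T/T_F)=H^*(BT_F)=S/M_FS,
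\end{equation}
where $M$ has degree $1$ in the exterior algebra and degree $2$ in $S$. For
$F\subset F'$, the projection $T/T_{F'}\to T/T_F$ induces the inclusion
$\Lambda M_F\to\Lambda M_{F'}$ and the quotient map $S/M_FS\to S/M_{F'}S$.

\subsection{Local groups and dual bases}
Let $v$ be a free vertex of $B$, with notation as in \eqref{eq_faces}. The
lattice $M_E^*=\Hom(M_E,\Z)$ is the quotient of $\Z^n$ by the lattice of $T_E$.
The images of $\lambda_1,\dots,\lambda_d$ in it are linearly independent. Let
$\xi_1,\dots,\xi_d$ be the primitive vectors in their directions. The
\emph{local group} of \cite{BSS} is the finite group
\[
G_B(v)=M_E^*/\langle\xi_1,\dots,\xi_d\rangle.
\]
(For $E=Q$, the $\lambda_i$ are not rescaled in \cite{BSS}. Rescaling replaces
the order by a divisor, so it preserves the hypotheses.)

\begin{lemma}[{\cite[Proposition 4.5]{BNSS}}]\label{lem_star}
The hypothesis of Theorem \ref{thm_even} implies $(*)$.
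\end{lemma}

\begin{proof}
Fix $p$. Starting from $Q$, keep deleting free vertices with
$p\nmid|G_B(v)|$. By admissibility, each complex $B$ that we reach is a term of
a retraction sequence. If $\dim B>1$, the gcd condition supplies the next
vertex. If $\dim B=1$, any free vertex will do, since a primitive vector
generates a lattice of rank one. So we reach a point.
\end{proof}

From now on $R=\Z_{(p)}$ denotes the integers localized at a prime $p$.

\begin{lemma}\label{lem_basis}
If $p\nmid|G_B(v)|$, then $M\otimes R$ has a basis $y_1,\dots,y_n$ such that
$\{y_i:i\in I\}$ is a basis of $M_{E_I}\otimes R$ for every $I\subseteq[d]$.
\end{lemma}

\begin{proof}
As $G_B(v)\otimes R=0$, the $\xi_i$ form a basis of $M_E^*\otimes R$. Let
$y_1,\dots,y_d$ be the dual basis of the summand $M_E\otimes R$, and extend it
to a basis of $M\otimes R$. The claim follows because $M_{E_I}$ is the common
kernel in $M_E$ of the $\xi_i$ with $i\in[d]\setminus I$.
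\end{proof}

\subsection{The orbit filtration}
Let $h^*$ be ordinary or $T$-equivariant cohomology, with any coefficients, and
orient the faces of $Q$. For subcomplexes $B'\subseteq B$, consider the cochain
complex whose $a$-th column is
\begin{equation}\label{eq_complex}
\bigoplus_{F\in B\setminus B',\ \dim F=a}h^*(T/T_F).
\end{equation}
If $F$ is a facet of $F'$, the component of the differential from $F$ to $F'$
is the incidence number $[F':F]$ times the map induced by $T/T_{F'}\to T/T_F$.
All other components are zero. The next lemma is standard.

\begin{lemma}\label{lem_ss}
The complex \eqref{eq_complex} is the first page $\page_1$ of a spectral
sequence converging to $h^*(X_B,X_{B'})$.
\end{lemma}

\begin{proof}
Let $X_a$ be the union of $X_{B'}$ and all $X_F$ with $F\in B$ and
$\dim F\leq a$. By the definition of $X$, it arises from $X_{a-1}$ by attaching
$T/T_F\times F$ along $T/T_F\times\partial F$ for each $a$-face
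$F\in B\setminus B'$. Hence
$h^{a+q}(X_a,X_{a-1})=\bigoplus_Fh^q(T/T_F)$, and we take the spectral sequence
of this finite filtration. To find the $F'$-component of $d_1$, pull back along
$T/T_{F'}\times F'\to X_B$. On that product, $d_1$ is the cellular coboundary
of $F'$ with constant coefficients $h^*(T/T_{F'})$.
\end{proof}

\section{Vanishing of odd cohomology and of torsion}\label{sec_even}

We first compute what one free vertex contributes to ordinary cohomology.

\begin{proposition}\label{prop_local}
Let $v$ be a free vertex of $B$ with $p\nmid|G_B(v)|$. Then
$H^*(X_B,X_{B-v};R)$ is $R$ in degree $2d$ and zero in all other degrees.
\end{proposition}

\begin{proof}
By \eqref{eq_orbits} and Lemma \ref{lem_basis}, we have
$H^*(T/T_{E_I};R)=\bigotimes_{i\in I}(R\oplus Ry_i)$, and enlarging $I$ induces
the evident inclusion. So by \eqref{eq_signs}, the first page for the pair
$(X_B,X_{B-v})$ is
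\[
\page_1=\bigotimes_{i=1}^d\big(R\hookrightarrow R\oplus Ry_i\big).
\]
The $i$-th factor is the direct sum of the contractible complex
$R\xrightarrow{\,1\,}R$ and the module $Ry_i$ in bidegree $(1,1)$. Hence
$\page_2$ is a single copy of $R$, in bidegree $(d,d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_even}]
By Lemma \ref{lem_star} it is enough to assume $(*)$. Fix $p$ and a retraction
sequence as in $(*)$. We claim that each $H^*(X_{B_k};R)$ is $R$-free and
vanishes in odd degrees. This holds for the point $X_{B_\ell}$. If it holds for
$k+1$, then Proposition \ref{prop_local} shows that the connecting maps of the
pair $(X_{B_k},X_{B_{k+1}})$ vanish by parity. The claim for $k$ follows from
the exact sequence
\[
0\to H^*(X_{B_k},X_{B_{k+1}};R)\to H^*(X_{B_k};R)\to H^*(X_{B_{k+1}};R)\to0.
\]
Since $X$ has finitely generated homology, $H^*(X;R)=H^*(X)\otimes\Z_{(p)}$.
This group is thus torsion-free and zero in odd degrees for every $p$, so $X$
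is even.
\end{proof}

\section{The cohomology ring}\label{sec_ring}

We now repeat the computation equivariantly. Write $C(B,B')$ for the complex
\eqref{eq_complex} with $h^*=H_T^*(-;\Z)$, and $C(B)$ when $B'$ is empty. By
\eqref{eq_orbits}, the cohomology of $C(Q)$ in column $0$ is the ring of
\emph{piecewise polynomials}
\[
\PP=\Big\{(f_v)\in\prod_{v\text{ vertex}}S\ :\
f_v-f_w\in M_eS\text{ for every edge }e=vw\Big\}.
\]
The edge homomorphism of the spectral sequence is restriction to the fixed
points, a homomorphism of graded $S$-algebras
\[
r\colon H_T^*(X)\to\PP.
\]

\subsection{The weighted Stanley--Reisner ring}
For $J\subseteq[m]$ put $F_J=\bigcap_{i\in J}F_i$, with $F_\varnothing=Q$. The
Stanley--Reisner ring $\SR$ is the quotient of $\Z[x_1,\dots,x_m]$, where
$\deg x_i=2$, by the monomials whose support $J$ has $F_J=\varnothing$. The
remaining monomials form a $\Z$-basis.

For a vertex $v$, let $J(v)=\{i:v\in F_i\}$. There are unique rational linear
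forms $z^v=(z^v_1,\dots,z^v_m)$ in $u_1,\dots,u_n$ such that
\begin{equation}\label{eq_z}
z_i^v=0\ \text{ for }i\notin J(v),
\qquad
\sum_iz_i^v\lambda_i=(u_1,\dots,u_n).
\end{equation}
By the first condition, $g(z^v)$ is well defined for $g\in\SR$.

\begin{definition}[\cite{BSS}]
The \emph{weighted Stanley--Reisner ring} is
\[
w\SR=\{\,g\in\SR:g(z^v)\in S\text{ for every vertex }v\,\},
\]
written $w\SR[\Sigma]$ when $(Q,\lambda)$ comes from a fan. Its ideal
$\mathcal{J}$ is generated by the elements
$\theta_j=\sum_i\langle u_j,\lambda_i\rangle x_i$ for $1\leq j\leq n$.
\end{definition}

Note that $\theta_j(z^v)=u_j$ for all $v$, by \eqref{eq_z}. The following
identification is from \cite[\S5.2]{BSS}, and over $\R$ it goes back to Billera
\cite{Bil}. We prove it by comparing coefficients.

\begin{lemma}\label{lem_wSR}
The map $g\mapsto(g(z^v))_v$ is an isomorphism of graded rings $w\SR\to\PP$. It
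carries $\mathcal{J}$ onto $(u_1,\dots,u_n)\PP$.
\end{lemma}

\begin{proof}
Given $f=(f_v)\in\prod_vS$, put
$g_v=f_v\big(\sum_{i\in J(v)}x_i\lambda_i\big)$, an integral polynomial in the
$x_i$ with $i\in J(v)$. This substitution is inverse over $\Q$ to $x=z^v$. So
$g\in\SR$ satisfies $g(z^v)=f_v$ exactly when $g$ and $g_v$ have the same
coefficient at every monomial supported in $J(v)$. Now $J\subseteq J(v)$ means
$v\in F_J$. Hence $f$ has at most one preimage, and it has one if and only if,
for every monomial with support $J$, the coefficient in $g_v$ is the same for
all vertices $v$ of $F_J$.

The edge graph of a face is connected, so it is enough to compare the two ends
of each edge $e=vw$. The condition there is that $g_v$ and $g_w$ agree on
monomials supported in $J(v)\cap J(w)$. Equivalently, $f_v-f_w$ vanishes on the
hyperplane spanned by the $\lambda_i$ with $i\in J(v)\cap J(w)$. This
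hyperplane is the kernel of a generator of $M_e$, which belongs to a basis of
$M$. So the condition says that $f_v-f_w\in M_eS$, as required. The last
assertion follows from $\theta_j(z^v)=u_j$.
\end{proof}

\subsection{Equivariant cohomology}

\begin{proposition}\label{prop_PP}
If $(*)$ holds, then $r\colon H_T^*(X)\to\PP$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $v$ be a free vertex of $B$ with $p\nmid|G_B(v)|$. By Lemma
\ref{lem_basis}, $(S/M_{E_I}S)\otimes R$ is obtained from $R[y_1,\dots,y_n]$ by
setting $y_i=0$ for $i\in I$. Therefore
\[
C(B,B-v)\otimes R=
\bigotimes_{i=1}^d\big(R[y_i]\twoheadrightarrow R\big)
\otimes R[y_{d+1},\dots,y_n].
\]
The $i$-th factor is the direct sum of $R\xrightarrow{\,1\,}R$ and the module
$y_iR[y_i]$ in column $0$. So this complex has cohomology only in column $0$.
Using the exact sequences
\[
0\to C(B,B-v)\to C(B)\to C(B-v)\to0
\]
along a retraction sequence as in $(*)$, starting from the point, we find that
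the same is true of $C(Q)\otimes R$. As $p$ is arbitrary, it is true of $C(Q)$.
Thus the page $\page_2$ for $H_T^*(X)$ consists of $\PP$ in column $0$ alone,
and the edge homomorphism is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ring}]
Let $X$ be any toric orbifold satisfying $(*)$. It is even by Section
\ref{sec_even}. Since $BT$ is even too, $H_T^*(X)\to H^*(X)$ is onto, and the
Leray--Hirsch theorem for $X\to ET\times_TX\to BT$ shows that its kernel is
generated by $u_1,\dots,u_n$. Proposition \ref{prop_PP} and Lemma \ref{lem_wSR}
now give
\[
H^*(X)\cong\PP/(u_1,\dots,u_n)\PP\cong w\SR/\mathcal{J}.\qedhere
\]
\end{proof}

\subsection{The ring without the gcd condition}\label{subsec_general}
The same spectral sequence yields \cite[Theorem 5.4]{BSS}, which is the case of
projective varieties in the next statement. The argument is a direct integral
form of that of Chang and Skjelbred \cite{CS}; compare \cite{FP}.

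\begin{theorem}
If $X$ is a toric orbifold with $H^{odd}(X)=0$, then
$H^*(X)\cong w\SR/\mathcal{J}$ as graded rings.
\end{theorem}

\begin{proof}
Put $H=H_T^*(X)$ and let $\alpha_1,\dots,\alpha_n$ be any basis of $M$. Let
$A_k$ be the equivariant cohomology of $X$ for the subtorus on which
$\alpha_1,\dots,\alpha_k$ vanish, so that $A_0=H$ and $A_n=H^*(X)$. Each Borel
construction is a circle bundle over the preceding one, with Gysin sequence
\[
A_k^{j-1}\to A_{k-1}^{j-2}\xrightarrow{\ \alpha_k\ }A_{k-1}^{j}
\to A_k^j\to A_{k-1}^{j-1}.
\]
If $A_k^{odd}=0$, then $\alpha_k$ is onto in odd degrees, so $A_{k-1}^{odd}=0$
by induction on the degree. Hence all odd groups vanish, $\alpha_k$ is
injective on $A_{k-1}$, and $A_k=A_{k-1}/\alpha_kA_{k-1}$. In particular
$H^*(X)=H/(u_1,\dots,u_n)H$. By Lemma \ref{lem_wSR}, it remains to show that
$r$ is bijective.

The spectral sequence for $H$ is one of $S$-modules, and column $a$ of each
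page is killed by the product of the ideals $M_FS$ with $\dim F=a$. The kernel
of $r$ is filtered by the columns $a\geq1$ of $\page_\infty$. It is therefore
killed by a product of primitive elements of $M$. Each of these can serve as
$\alpha_1$, so it acts injectively on $H$. Thus $\ker r=0$, and we regard $H$
as a subring of $\PP$.

The quotient $\PP/H$ is filtered by the images of the differentials $d_a$,
$a\geq2$, that leave column $0$. So it is killed by a product of ideals $M_FS$
with $\dim F\geq2$. It suffices to show that no single such ideal kills a
nonzero element of $\PP/H$. Suppose that $f\in\PP$ and $M_Ff\subseteq H$, and
choose the basis with $\alpha_1,\alpha_2\in M_F$. Then $\alpha_1f\in H$ and
\[
\alpha_2(\alpha_1f)=\alpha_1(\alpha_2f)\in\alpha_1H.
\]
Since $\alpha_2$ is injective on $H/\alpha_1H$, we get
$\alpha_1f\in\alpha_1H$. Cancelling $\alpha_1$ in $\prod_vS$ gives $f\in H$.
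\end{proof}

\section{Example: orbifolds over polygons}

We end by showing where torsion sits in the complex \eqref{eq_complex}. Let $Q$
be an $m$-gon with primitive vectors $\lambda_i=(a_i,b_i)$, and take
$h^*=H^*(-;\Z)$. Row $0$ of $\page_1$ is the cellular cochain complex of $Q$.
Row $2$ is $\Lambda^2M\cong\Z$, in column $2$. Row $1$ occupies columns $1$ and
$2$, and is the sum map
\[
\bigoplus_{i=1}^mM_{F_i}\longrightarrow M,
\qquad M_{F_i}=\Z\,(b_iu_1-a_iu_2).
\]
There is no room for higher differentials. So $H^2(X)\cong\Z^{m-2}$ is the
kernel of this map, and its cokernel is
\[
H^3(X)\cong\Z^2/\langle\lambda_1,\dots,\lambda_m\rangle,
\]
in agreement with \cite{Fis,Jor,KMZ}. This group is a quotient of every
$G_Q(v)$, so it vanishes when their orders have greatest common divisor $1$.

\end{document}
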